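\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\Mg}{\mathcal M_g}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Sig}{\Sigma^2_{\rm GOE}(f)}
\newcommand{\x}{\mathbf x}
\newcommand{\wh}{\widehat}

\begin{document}

\title[GOE fluctuations uniformly in the energy]{GOE fluctuations of energy levels for random hyperbolic surfaces, uniformly in the energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

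\begin{abstract}
We study the energy variance of a smooth count of Laplace eigenvalues on a Weil--Petersson random surface of genus $g$, for windows of width $1/L$ and an energy average of length $T$. Rudnick and Wigman showed that it is typically close to the GOE value if first $g\to\infty$ and then $L,T\to\infty$ with $L=o(\log T)$. We prove that, once the zero eigenvalue is discarded, this holds whenever $L\to\infty$, $LT\to\infty$ and $L\le g^c$, where $c>0$ is absolute. No other relation between the parameters is needed, and in particular the high energy limit may be taken before the large genus limit. When the zero eigenvalue is kept, we find the exact condition on $L$ and $T$ under which the result remains true.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}
Write the Laplace eigenvalues of a closed hyperbolic surface $X$ of genus $g$ as $\lambda_j=1/4+r_j^2$, with $0=\lambda_0<\lambda_1\le\cdots$. Fix a real even function $f(x)=\int\wh f(u)e^{iux}du$, with $\wh f$ smooth and supported in $[-a,a]$. For $L\ge1$ and $\tau\in\R$ put $h_\tau(r)=f(L(r-\tau))+f(L(r+\tau))$ and
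\[
\widetilde N_{L,\tau}(X)=\sum_{j\ge0}h_\tau(r_j)-(g-1)\int_\R h_\tau(r)\,r\tanh(\pi r)\,dr .
\]
This is the deviation from Weyl's law of a smooth count of the $r_j$ within about $1/L$ of $\tau$. Fix a bounded probability density $\omega$ on $\R$, and let $\E_T$ and $\Var_T$ be the mean and variance in $\tau$ for the measure $\omega(\tau/T)d\tau/T$. The energy variance is
\[
\Vc_{T,L}(X)=\Var_T\big(\widetilde N_{L,\tau}(X)\big).
\]

Berry's theory \cite{Berry} predicts that for a generic surface, and $L$ large but small compared to $T$, the fluctuations have the variance found in the Gaussian Orthogonal Ensemble,
\[
\Sig=2\int_\R|u|\wh f(u)^2du .
\]
Let $\Prob$ and $\E$ refer to the Weil--Petersson probability measure on the moduli space $\Mg$. Rudnick \cite{Rud} obtained $\Sig$ as a double limit of the ensemble variance. Rudnick and Wigman \cite{RW} then proved, for band-limited $\omega$ and every $\epsilon>0$, that
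\begin{equation}\label{RW}
\lim_{\substack{L,T\to\infty\\ L=o(\log T)}}\ \limsup_{g\to\infty}\ \Prob\big(|\Vc_{T,L}-\Sig|>\epsilon\big)=0 .
\end{equation}
For random covers there are analogues of these results by Naud \cite{Naud}, Maoz \cite{Maoz} and Moy \cite{Moy1}. Maoz centres the statistic before taking the energy variance. In all of these works the size of the surface goes to infinity first. Kim and Tao \cite{KT} remark that for the ensemble variance of random covers, the polynomial method allows $L$ to be a small power of the degree.

We remove both the condition $L=o(\log T)$ and the prescribed order of limits in \eqref{RW}. The eigenvalue $\lambda_0$ contributes to $\widetilde N_{L,\tau}$ the term $z_L(\tau)=h_\tau(i/2)$, which does not depend on $X$ and can be exponentially large in $L$. We set it aside, and define
\[
N^\circ_\tau=\widetilde N_{L,\tau}-z_L(\tau),\qquad \Vc^\circ_{T,L}=\Var_T(N^\circ_\tau).
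\]

\begin{thm}\label{main}
There is an absolute constant $c>0$ such that for all $g\ge2$, $1\le L\le g^c$, $T>0$ and $0<\epsilon\le1$,
\[
\Prob\big(|\Vc^\circ_{T,L}-\Sig|>\epsilon\big)\ll\frac1{\epsilon^2}\Big(\frac1{LT}+\frac1{L^2}\Big).
\]
The implied constant depends only on $f$ and $\omega$.
\end{thm}

Thus if the genus goes to infinity first, it is enough that $L\to\infty$ and $LT\to\infty$, that is, that the average covers many windows. This contains the whole range $L=o(T)$ proposed in \cite{RW}. Since there is no upper bound on $T$, the limits can also be taken in the semiclassical order.

\begin{cor}\label{cor}
The limit $\Vc_{\infty,L}(X)=\lim_{T\to\infty}\Vc_{T,L}(X)$ exists for every $X$. For $1\le L\le g^c$ and $0<\epsilon\le1$ we have $\Prob(|\Vc_{\infty,L}-\Sig|>\epsilon)\ll(\epsilon L)^{-2}$.
\end{cor}

For the statistic with $\lambda_0$ included, the exact range is governed by the deterministic number $v_{T,L}=\Var_T(z_L)$.

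\begin{thm}\label{raw}
Let $g,L,LT\to\infty$ with $L\le g^c$. Then $\Vc_{T,L}\to\Sig$ in probability if and only if $v_{T,L}\to0$. This holds when $T\ge e^{aL}$. Conversely, suppose that $\wh f\ge0$, that $a>0$ lies in the support of $\wh f$, and that $\omega$ is continuous and positive at $0$. If $T\le e^{a'L}$ for some fixed $a'<a$, then $\Vc_{T,L}\to\infty$ in probability.
\end{thm}

We do not prove Berry's conjecture for a fixed genus: the condition $L\le g^c$ forces $g$ to grow with $L$. Our exponent $c$ is small and we have not computed it. One expects Theorem~\ref{main} to hold qualitatively for much shorter windows, as long as they contain many levels.

\subsection{Method of proof}
As in \cite{RW}, we compare $N^\circ_\tau$ with the same statistic for the Poisson process of Mirzakhani and Petri \cite{MP}. Since $L$ may be a power of $g$, the trace formula has exponentially many terms, and the comparison requires cancellation between them. We obtain it in two ways.

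For energies below a small power of $g$ we use the polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTH} and Magee, Puder and van Handel \cite{MPH}. Hide, Macera and Thomas \cite{HMT} brought this method to the Weil--Petersson model, and we apply their volume expansions to products of traces. Products of traces for random covers are treated in \cite{KT}.

That method loses a power of the energy. The main new step is an argument for all higher energies. Expand a moment as a sum over tuples of closed geodesics. If some part of a tuple is traversed only once, we find a simple closed geodesic crossing the tuple exactly once, far from perpendicularly. Twisting along it preserves the Weil--Petersson measure and moves a single phase, so the term is negligible by non-stationary phase. The remaining tuples cover themselves twice, and can be estimated in absolute value.

Several ingredients here have precedents. Averaging over a perturbation of the system is a familiar device in quantum chaos; see \cite{Moy2} for random Schr\"odinger operators. The removal of tangled surfaces follows \cite{MT,AM23}. Weighing the length of a curve against the boundary of the subsurface it fills goes back to \cite{WX}, and to \cite{HSWX} for curves that fill twice.

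\section{Outline of the proof of the main result}

Let $h(r)=\int\wh h(u)e^{iur}du$ be even, with $\wh h\in C_c^\infty(\R)$. Selberg's trace formula reads
\begin{equation}\label{STF}
S(h):=\sum_{j\ge0}h(r_j)-(g-1)\int_\R h(r)r\tanh(\pi r)dr=\sum_\gamma A_h(\gamma),
\end{equation}
where
\[
A_h(\gamma)=\frac{\Lambda_\gamma\,\wh h(\ell_\gamma)}{\sinh(\ell_\gamma/2)} .
\]
Here $\gamma$ runs over unoriented closed geodesics, $\ell_\gamma$ is the length and $\Lambda_\gamma$ the primitive length. Note that $\wh h_\tau(u)=\frac2L\wh f(u/L)\cos(\tau u)$.

The Poisson model replaces the primitive length spectrum by the Poisson process of intensity $\nu$, each point $x$ contributing $F_h(x)$, where
\[
d\nu(x)=\frac{2\sinh^2(x/2)}x\,dx,\qquad F_h(x)=\sum_{n\ge1}\frac{x\,\wh h(nx)}{\sinh(nx/2)} .
\]
Substituting $u=nx$, and writing $2\sinh(u/2)=2\cosh(u/2)-2e^{-u/2}$ for $n=1$, we get $\int F_h\,d\nu=h(i/2)+\kappa(h)$ with
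\begin{equation}\label{k1}
\kappa(h)=\int_0^\infty\wh h(u)\varrho(u)\,du,\qquad
\varrho(u)=-2e^{-u/2}+\sum_{n\ge2}\frac{2\sinh^2(u/2n)}{n\sinh(u/2)} .
\end{equation}
The term $n=2$ equals $\frac12\tanh(u/4)$, so $\varrho(u)=\frac12+O(e^{-u/6})$. For $m\ge2$ put $\kappa(h_1,\dots,h_m)=\int\prod_iF_{h_i}d\nu$. These are the joint cumulants of the variables $W(h)=\sum_xF_h(x)-h(i/2)$, the sum being over the Poisson process. Their joint moments are therefore
\[
\Pc(h_1,\dots,h_m)=\sum_\pi\prod_{I\in\pi}\kappa(h_i:i\in I),
\]
where $\pi$ runs over the partitions of $\{1,\dots,m\}$. The same formulas define $\Pc$ as a continuous multilinear form on even Schwartz functions on $\R$.

\begin{defn}
An interval $I\subset[0,\infty)$ has a \emph{Poisson approximation with error $\eta$} if there are a weight $\Psi:\Mg\to[0,1]$ and real random variables $S_\tau$, $\tau\in I$, such that:
\begin{enumerate}
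\item[(i)] outside an event of probability $O(\eta)$, we have $\Psi=1$ and $|N^\circ_\tau-S_\tau|\ll\eta$ for all $\tau\in I$;
\item[(ii)] $\E[\Psi S_{\tau_1}\cdots S_{\tau_m}]=\Pc(h_{\tau_1},\dots,h_{\tau_m})+O(\eta)$ for $1\le m\le4$ and all $\tau_i\in I$.
\end{enumerate}
\end{defn}

The results of the introduction are deduced in \S\ref{sec:end} from the next three statements. Throughout, $C$ is an absolute constant which may change from line to line.

\begin{thm}\label{low}
If $1\le L\le\tau_0$, then $[0,\tau_0]$ has a Poisson approximation with error $\tau_0^C/g$.
\end{thm}

\begin{thm}\label{high}
There is an absolute $C_*\ge1$ with the following property. Fix a sufficiently small $\delta>0$ and put $B=g^\delta$. If $1\le L\le B^{1/8}$, then $[B^{C_*},\infty)$ has a Poisson approximation with error $B^{-1/2}$.
\end{thm}

\begin{prop}\label{pois}
Put $W_\tau=W(h_\tau)$ and $\Delta=\frac1{LT}+\frac1{L^2}$. Let $\mu$ be a measure on $[0,\infty)$ of mass at most $1$ and density $O(1/T)$. Then for real $\phi\in L^2(\mu)$,
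\[
\E_{\rm Pois}\Big(\int(W_\tau^2-\Sig)\,d\mu\Big)^2\ll\Delta,\qquad
\E_{\rm Pois}\Big(\int W_\tau\phi(\tau)\,d\mu\Big)^2\ll\Delta\|\phi\|^2_{L^2(\mu)} .
\]
\end{prop}

\section{Background on geodesics and volumes}

\subsection{Counting geodesics}
A surface of genus $g$ has at most $3g-3$ primitive geodesics of length $\le1$, and $O(ge^x)$ of length $\le x$ \cite[Theorem 4.1.6, Lemma 6.6.4]{Buser}. Put $\Gc=g+\sum\log(1/\ell_\beta)$, the sum being over the primitive $\beta$ of length $\le1$. Then
\begin{equation}\label{crude}
\sum_{\ell_\gamma\le x}\frac{\Lambda_\gamma}{\sinh(\ell_\gamma/2)}\ll e^x\Gc,\qquad
\sum_j(1+\lambda_j)^{-3/2}\ll\Gc,\qquad \E\,\Gc^p\ll_pg^p .
\end{equation}
The second bound follows from the first, because the trace formula gives $\sum e^{-t\lambda_j}\ll\Gc/t$ for $t\le1$. The third follows from H\"older's inequality, because the expected number of primitive geodesics of length $\le x\le1$ is $O(x^2)$ \cite[\S4]{Mir13}.

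\subsection{Volumes}
Let $V_{g,n}(\x)$ be the Weil--Petersson volume for boundary lengths $\x$. Put $V_{g,n}=V_{g,n}(0)$, $V_g=V_{g,0}$, $|\x|=\sum x_i$ and $|\chi|=2g-2+n$. The following are standard consequences of \cite[\S3]{Mir13} and \cite[Theorem 1.2]{MZ}; see also \cite[\S2]{HH}.
\begin{gather}
V_{g,n}\le V_{g,n}(\x)\le V_{g,n}\min\big\{e^{|\x|/2},(1+|\x|)^{3|\chi|}\big\},\label{V1}\\
V_{g,n}\ll(4\pi^2)^{|\chi|}|\chi|!,\qquad V_g\gg g^{-2}(4\pi^2)^{2g-2}(2g-2)!,\label{V2}\\
V_{g',b}\ll(C/g)^kV_g\quad\text{if }2g'+b=2g-k,\ 0\le k\le g.\label{V3}
\end{gather}
Also $V_{g,n}\ge1$ once $g$ is large. For fixed $n$, summing over ordered $n$-tuples of disjoint simple geodesics with connected complement, one has \cite{MP,AM22}
\begin{equation}\label{simple}
\E\sum F(\ell_{\beta_1},\dots,\ell_{\beta_n})=\int F(\x)\Big(1+O\Big(\frac{(1+|\x|)^{O_n(1)}}g\Big)\Big)\prod_id\nu(x_i).
\end{equation}

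We need one deeper input. It is \cite[Theorem 4.2, Lemma 4.18]{HMT}, in the form recorded in \cite[Theorems 2.5, 2.6]{HH}.

\begin{lem}[Hide--Macera--Thomas]\label{HMT}
Let $q\ge1$ and $n,|\x|\le10q$, and put $K=(Cq)^C$. For $g\ge K$, each of
\[
e^{-|\x|/2}\frac{V_{g,n}(\x)}{V_{g,n}},\qquad\frac{4\pi^2(2g-2+n)V_{g,n}}{V_{g,n+1}},\qquad\frac{V_{g-1,n+2}}{V_{g,n}}
\]
differs by at most $(K/g)^{q+1}$ from a sum $\sum_{j=0}^qu_jg^{-j}$. The $u_j$ are independent of $g$, continuous in $\x$, and satisfy $|u_j|\le K^j$.
\end{lem}

Expansions of this kind are preserved, with a larger $C$, under products of $O(q)$ factors, shifts of $g$ by $O(q)$, and division by $2g-O(q)$. Let $q\ge10$, $k\le q$, $b\le3k+16$ and $2g'+b=2g-k$. We can pass from $V_{g',b}$ to $V_g$ by adding $k$ punctures and then trading pairs of punctures for handles. Hence, for $|\x|\le10q$ and $g\ge(Cq)^C$,
\begin{equation}\label{exp}
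\Big|\frac{V_{g',b}(\x)}{V_g}-P_{k,b,\x}(1/g)\Big|\le\frac{(Cq)^{Cq}}{g^{q+1}},
\end{equation}
where $P_{k,b,\x}$ is a polynomial of degree $\le q$ depending continuously on $\x$.

\subsection{Cutting along a tuple of geodesics}\label{cut}
Let $\Gamma=(\gamma_1,\dots,\gamma_m)$, $m\le8$, be a tuple of closed geodesics whose total length $|\Gamma|$ is small compared to $g$. The completion of a component $U$ of $X\setminus\Gamma$ has convex piecewise geodesic boundary. If $\chi(U)<0$, it consists of a \emph{core}, which is a compact surface with geodesic boundary, together with possibly degenerate annuli along that boundary. Otherwise $U$ is a disc or an annulus and has no core.

The boundary of the core is no longer than $\partial U$. By the isoperimetric inequality for discs and annuli, the part of $U$ outside the core has area at most $|\partial U|$. So the complement of all the cores has area at most $2|\Gamma|$. It is made of subsurfaces with geodesic boundary and of at most $m$ simple geodesics. In particular the cores have $O(1+|\Gamma|)$ boundary components in total.

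Let $Z$ be a core of maximal area, and let $Y$ be the closure of $X\setminus\overline Z$. This is a surface with geodesic boundary, possibly empty or disconnected. Put $k=|\chi(Y)|$, and let $\sigma$ be the set of boundary geodesics having $Z$ on both sides. Then
\[
|\partial Z|=|\partial Y|+2|\sigma|\le2|\Gamma|,
\]
where $|\cdot|$ is total length, and $Z$ has at most $3k+2m$ boundary components. Every $\gamma_i$ lies in $Y$ or is a power of a curve of $\sigma$. Given this, the condition that $Z$ be a core for $\Gamma$ says:
\begin{itemize}
\item[$(*)$] every curve of $\sigma$ lies in $\Gamma$, and every component of $\partial Y$ lies either in $\Gamma$ or in an annular component of $Y\setminus\Gamma$.
\end{itemize}
This condition does not involve the interior of $Z$.

As $Z$ is connected, the topological type $\mathbf t$ of the cut is determined by that of $Y$ and the number of curves in $\sigma$. For a function $F$ of the geometry of $Y$ and the lengths in $\sigma$, Mirzakhani's integration formula \cite{Mir07} gives
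\begin{equation}\label{MIF}
\E\sum_{Z\text{ of type }\mathbf t}F=\frac{c_{\mathbf t}}{V_g}\int V_Z(\x)\Big(\int_{\mathcal M_Y(\x)}F\Big)\prod_ix_i\,dx_i .
\end{equation}
Here the $x_i$ are the lengths of the cutting curves and $V_Z(\x)$ is the volume of the moduli space of $Z$. The constant $c_{\mathbf t}\le1$ is independent of $g$ once $Z$ has genus at least $3$. See \cite{AM23,HMT} for this form of the formula.

\section{Low energies: Proof of Theorem \ref{low}}

For an even Schwartz function $H$ put $h(r)=H(\sqrt{r^2+1/4})$ and
\begin{gather*}
S^\circ(H)=\sum_{j\ge1}H(\sqrt{\lambda_j})-(g-1)\int_\R h(r)r\tanh(\pi r)dr,\\
\|H\|_M=\max_{j\le M}\ \sup_{s\in\R}\,(1+|s|)^3|H^{(j)}(s)| .
\end{gather*}
By \eqref{crude}, $|S^\circ(H)|\ll\Gc\|H\|_0$.

\begin{prop}\label{mom}
There is an absolute $M$ such that for $m\le8$ and $g\ge2$,
\[
\E\prod_{i=1}^mS^\circ(H_i)=\Pc(h_1,\dots,h_m)+O\Big(\frac1g\prod_i\|H_i\|_M\Big).
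\]
\end{prop}

\subsection{Approximation by a polynomial}
Suppose first that $\|H_i\|_0\le1$ and that the $\wh H_i$ are supported in $[-R,R]$, where $R$ exceeds a large absolute constant. Each $h_i$ is entire of exponential type $\le R$. So $\wh h_i$ is smooth, supported in $[-R,R]$, and $O(1)$. Moreover $S^\circ(H_i)=S(h_i)-H_i(0)$. Put $E_g=\E\prod S^\circ(H_i)$.

\begin{lem}\label{poly}
There is a polynomial $P$ of degree $O(R)$, with $P(0)=\Pc(h_1,\dots,h_m)$, such that $E_g=P(1/g)+O(1/g)$ for $g\ge R^C$.
\end{lem}

\begin{proof}
By multilinearity it suffices to treat $\E\prod S(h_i)$, the constant term being now the corresponding Poisson moment of the $W(h_i)+h_i(i/2)$. Expand the product by \eqref{STF} as a sum over tuples $\Gamma$ with $|\Gamma|\le8R$. Let $q=\lceil C_1R\rceil$, where $C_1$ is a large absolute constant, and assume $g\ge q^3$.

Consider the event that some such tuple has $k>q$. There are $O(R)$ cores, so $|\chi(Z)|\gg g/R$, and thus both $Z$ and $Y$ have $|\chi|\ge q$. The cut has $O(R)$ curves and total length $O(R)$, and there are at most $g^{CR}$ possible types. By \eqref{MIF}, \eqref{V1} and \eqref{V2}, the event has probability at most
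\[
g^{CR}\binom{2g-2}q^{-1}\le g^{CR}(q/g)^q\le g^{-q/4}.
\]
By Cauchy--Schwarz and \eqref{crude}, the tuples with $k>q$ contribute $O(g^{-q/8}e^{8R}g^8)=O(1/g)$.

For $g\ge3q$, a core with $k\le q$ is automatically the largest one. By $(*)$ and \eqref{MIF}, the tuples with $k\le q$ contribute
\begin{equation}\label{types}
\sum_{\mathbf t}\int\frac{V_Z(\x)}{V_g}\,dm_{\mathbf t}(\x),
\end{equation}
a finite sum in which the signed measures $m_{\mathbf t}$ do not depend on $g$ and are supported on $|\partial Z|\le16R$. To bound their total variation, apply the same identity in genus $3q$ with $|A_{h_i}|$ in place of $A_{h_i}$. There $V_Z(\x)\ge1$ and $V_{3q}\le(Cq)^{Cq}$, so \eqref{crude} gives $\sum_{\mathbf t}\|m_{\mathbf t}\|\le(Cq)^{Cq}$. By \eqref{exp}, the sum \eqref{types} is a polynomial of degree $\le q$ in $1/g$, up to an error $(Cq)^{Cq}g^{-q-1}$. This is at most $1/g$ when $g\ge R^C$.

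The constant term is the limit of \eqref{types} as $g\to\infty$. By \eqref{V3} only the types with $Y=\emptyset$ survive. For these, group the indices according to the underlying primitive curve. Then \eqref{simple} gives the Poisson moment.
\end{proof}

\subsection{Proof of Proposition \ref{mom}}
Let $p(x)=x^mP(x)$ and $d=\deg p$. Choose an integer $g_1\ge4d^2$, of size $R^{O(1)}$, beyond which Lemma~\ref{poly} applies. Since $|E_g|\ll g^m$, we have $|p(1/g)|\ll1$ for all integers $g\ge g_1$.

On the interval $[0,1/g_1]$, Markov's inequality for polynomials says that $\|p'\|_\infty\le2d^2g_1\|p\|_\infty$. Every point of this interval is within $g_1^{-2}$ of some $1/g$ with $g\ge g_1$. Hence $\|p\|_\infty\le O(1)+\frac12\|p\|_\infty$, so $\|p\|_\infty\ll1$. Iterating Markov's inequality, $\|p^{(j)}\|_\infty\ll R^C$ for $j\le m+1$. Taylor's formula now gives $|P(0)|\ll R^C$, and $|P(1/g)-P(0)|\ll R^C/g$ for $g\ge g_1$. Therefore
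\begin{equation}\label{band}
|E_g-\Pc(h_1,\dots,h_m)|\ll R^C/g .
\end{equation}
For $g<g_1$ the same bound follows from $|E_g|\ll g^m$.

For general $H$, take a smooth dyadic decomposition $H=\sum_{n\ge0}H^{[n]}$, with $\wh{H^{[n]}}$ supported in $|u|\ll2^n$. It converges in the Schwartz space, and $\|H^{[n]}\|_0\ll_M2^{-nM}\|H\|_M$. Apply \eqref{band} to each $m$-tuple of pieces and sum. The errors are summable if $M>C$. \qed

\subsection{Proof of Theorem \ref{low}}
Choose a smooth even $\theta_L:\R\to[0,1]$, with $\theta_L^{(j)}\ll_jL^{2j}$, such that $\theta_L(s)=1$ for $s^2\ge\frac14-\frac1{16L^2}$ and $\theta_L(s)=0$ for $s^2\le\frac14-\frac1{8L^2}$. For $H=1-\theta_{2L}\ge0$, the function $h$ vanishes on $\R$, so $\Pc(h)=0$. Proposition~\ref{mom} with $m=1$ then recovers the spectral gap of \cite{HMT}, in the form
\begin{equation}\label{gap}
\Prob\Big(\lambda_1\le\frac14-\frac1{16L^2}\Big)\ll\frac{L^C}g .
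\end{equation}
Put $H_\tau(s)=\theta_L(s)h_\tau(\sqrt{s^2-1/4})$. On the support of $\theta_L$ the square root has imaginary part $O(1/L)$. Hence $\|H_\tau\|_M\ll(1+\tau)^3L^{2M}$; near $s=\pm1/2$, apply Cauchy's estimates to the entire function $y\mapsto h_\tau(\sqrt y)$.

Take $\Psi=1$ and $S_\tau=S^\circ(H_\tau)$. Outside the event in \eqref{gap} we have $S_\tau=N^\circ_\tau$ for all $\tau$, which gives (i). The function $h$ attached to $H_\tau$ agrees with $h_\tau$ on $\R$, so (ii) is Proposition~\ref{mom}. \qed

\section{High energies: Proof of Theorem \ref{high}}

In this section
\[
B=g^\delta,\qquad D=B^5,\qquad J=\lceil5D\rceil .
\]
The constants $C$ do not depend on $\delta$, but the implied constants may. We can assume that $g$ is large in terms of $\delta$ and $f$. All tuples have $m\le4$.

\subsection{Smoothing the test function}
Let $\tau\ge B^{C_*}$ and $U=\tau^{1/4}$, and fix an integer $p\ge8+6/\delta$. Put
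\[
s(x)=\Big(\frac{\sin(x/JU)}{x/JU}\Big)^J,\qquad f_\tau(x)=f(x)\big(1-(1-s(x))^p\big).
\]
Then $\wh f_\tau$ is smooth and supported in $[-a-1,a+1]$. We have $|s(x)|\le\min(1,JU/|x|)^J$ on $\R$, and $|1-s(x)|\ll|x|^2/U^2$ for $|\operatorname{Im}x|\le1$. Hence
\begin{gather}
\|\wh f_\tau^{\,(j)}\|_\infty\ll(JU)^j\qquad(0\le j\le J),\label{fder}\\
|f(x)-f_\tau(x)|\ll U^{-2p}(1+|x|)^{-3}\qquad(|\operatorname{Im}x|\le1).\label{fapp}
\end{gather}
Define $h_\tau^*$ like $h_\tau$, with $f_\tau$ in place of $f$, and put $S_\tau=S(h^*_\tau)$. For large $C_*$ we have $|h^*_\tau(i/2)|\ll e^{O(L)}(JU/\tau)^J\ll e^{-B}$.

Suppose the systole is at least $1/B$, so that $\Gc\le g^2$, and that the event in \eqref{gap} does not occur. Then \eqref{fapp} and \eqref{crude} give, for all $\tau\ge B^{C_*}$,
\begin{equation}\label{NS}
|N^\circ_\tau-S_\tau|\ll\Gc\tau^3U^{-2p}+e^{-B}\ll1/g .
\end{equation}

Fix $\tau_1,\dots,\tau_m\ge B^{C_*}$. Then $\prod S_{\tau_i}=\sum_\Gamma A(\Gamma)$, where $A(\Gamma)=\prod_iA_{h^*_{\tau_i}}(\gamma_i)$. This vanishes unless all $\ell_{\gamma_i}\le(a+1)L$. In that case $|\Gamma|\le B$, and
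\begin{equation}\label{amp}
|A(\Gamma)|\ll e^{-|\Gamma|/2}.
\end{equation}

\subsection{Tuples on regular surfaces}
Following Monk and Thomas \cite{MT}, a surface is \emph{$y$-tangle-free} if every embedded pair of pants or one-holed torus with geodesic boundary has boundary length greater than $2y$. They prove that on such a surface, the loops of length $<y/2$ based at any one point are homotopic to powers of a single loop. They also prove that a random surface is $\frac12\log g$-tangle-free with probability $1-O(g^{-1/2}\log^2g)$.

We call $X$ \emph{regular} if it is $\frac14\log g$-tangle-free and its systole and Cheeger constant are both at least $1/B$. When the systole is at least $1/B$, there are at most $e^{3x/2}$ closed geodesics of length $\le x$, for every $x\ge B$.

In this subsection $X$ is regular, $|\Gamma|\le B$, and $Z,Y,\sigma,k$ are as in \S\ref{cut}.

\begin{lem}\label{diam}
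We have $k\le B^2$, and both $X$ and $Z$ have intrinsic diameter at most $2B^4$.
\end{lem}

\begin{proof}
By the Cheeger bound, the cores of area at most $\frac12\area X$ have total area at most $2B^2$. So $Z$ has more than half the area, and $2\pi k=\area Y\le2B^2+2B$.

Let $v(r)$ be the area of the ball of radius $r$ about a point of $Z$, in the path metric of $Z$. On a minimizing path from the centre, mark points at spacing $1/B$. Since $|\partial Z|\le2B$, only $O(B^2)$ of them are within $1/4B$ of $\partial Z$. The others are centres of disjoint discs of area $\gg B^{-2}$. Hence $v(CB^3)\ge4B^2$.

As long as $v(r)\le\frac12\area X$, the Cheeger bound gives $v'(r)+2B\ge v(r)/B$. So $v'\ge v/2B$ once $v\ge4B^2$. It follows that $v(B^4)>\frac12\area X$, and any two balls of radius $B^4$ meet. The same argument applies to $X$.
\end{proof}

We use the \emph{spine} of $Y$ \cite{BE}, the set of points having at least two shortest paths to $\partial Y$. It is a graph with at most $3k$ edges, onto which $Y$ retracts. The shortest paths from the points of an edge $e$ sweep out a \emph{band}. The band has two sides on $\partial Y$, of equal length $w_e$, and two ends, each made of two shortest paths from a vertex. Thus $2\sum w_e=|\partial Y|$. Projection to a geodesic does not increase length, so a path crossing the band from one end to the other has length at least $w_e$.

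Let $\xi_e$ be the simple geodesic arc which is perpendicular to $\partial Y$ and homotopic to an end of the band. In the universal cover, $e$ lies on the bisector of two boundary geodesics at distance $|\xi_e|$. Projecting the bisector to one of them gives
\begin{equation}\label{thin}
\sinh(w_e/2)\sinh(|\xi_e|/2)\le1 .
\end{equation}
Each $\gamma_i\subset Y$ is homotopic to a reduced closed path in the spine. Let $n_e$ be the total number of passages of these paths through $e$. It is also the number of times that $\Gamma$ meets the closed arc $\xi_e$. By $(*)$, $n_e\ge1$.

A \emph{transversal} of $\Gamma$ is a simple closed geodesic $\alpha$ whose geometric intersection numbers with the $\gamma_i$ add up to $1$. Let $\vartheta_\alpha$ be the cosine of the angle at the crossing. We call $\alpha$ \emph{good} if $\ell_\alpha\le D$ and $|\vartheta_\alpha|\ge3/4$.

\begin{lem}\label{trans}
There is an absolute $w_0$ such that $\Gamma$ has a good transversal in each of the following cases: a curve of $\sigma$ is covered exactly once by $\Gamma$; or an edge has $n_e=1$ and $w_e\ge w_0$.
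\end{lem}

\begin{proof}
In the second case let $\xi=\xi_e$. In the first, let $\xi$ be an arc of length zero across the curve. So $\xi$ joins boundary components $\beta_1,\beta_2$ of $Z$, possibly equal, and meets $\Gamma$ once, say on $\gamma$. By \eqref{thin}, $|\xi|\ll e^{-w_0/2}$.

Let $\xi'$ be a shortest essential arc in $Z$ from $\beta_2$ to $\beta_1$. It is perpendicular to the boundary, and simple by cutting and pasting. The group $\pi_1(Z)$ is generated by loops of length at most $2\operatorname{diam}Z+1$, so $|\xi'|\le5B^4$ by Lemma~\ref{diam}. Join the ends of $\xi$ and $\xi'$ by disjoint arcs in a thin collar of $\partial Z$, each turning at most once around. This gives a simple closed curve which crosses $\Gamma$ once. Now apply $n=\lceil B^2\rceil$ left Dehn twists along each of the distinct components among $\beta_1,\beta_2$, pushed slightly into $Z$. These twists fix $\Gamma$. So the resulting geodesic $\alpha$ is a transversal, and $\ell_\alpha\le D$.

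Lift $\xi$ to the common perpendicular of lifts $\tilde\beta_1,\tilde\beta_2$. A lift $\tilde\gamma$ weakly separates these two geodesics. Seen from the midpoint of the lift of $\xi$, all three have their endpoints within angle $O(|\xi|)$ of two antipodal points at infinity.

The corresponding lift $\tilde\alpha$ has the same endpoints as the following broken geodesic. It runs along $\xi$, turns left along $\tilde\beta_2$ for a distance at least $(n-1)\ell_{\beta_2}$, follows a lift of $\xi'$ to another boundary lift $\tilde\beta'$, and so on. Each boundary lift it meets separates the previous one from the next, so the forward endpoint lies beyond $\tilde\beta'$. The half-plane beyond $\tilde\beta'$ is disjoint from its translates along $\tilde\beta_2$, so it projects to an interval of $\tilde\beta_2$ of length at most $\ell_{\beta_2}$. Since $(n-2)\ell_{\beta_2}\ge B/2$, the forward endpoint is within angle $O(e^{-B/2})$ of the left endpoint of $\tilde\beta_2$.

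The same holds in the backward direction, where turning left leads to the opposite point at infinity. So $\tilde\alpha$ crosses $\tilde\gamma$, and their endpoints agree up to $O(e^{-w_0/2}+e^{-B/2})$. The angle of crossing is determined by the cross-ratio of the endpoints, and it is close to $0$ or $\pi$ if $w_0$ is large.
\end{proof}

\begin{lem}\label{stat}
Let $\mathcal B(X)$ be the set of tuples with $|\Gamma|\le B$ and $Y\ne\emptyset$ that have no good transversal. If $\delta$ is small enough, then
\[
\E\Big[\mathbf 1_{X\ \rm regular}\sum_{\Gamma\in\mathcal B(X)}e^{-|\Gamma|/2}\Big]\ll\frac{B^C}g .
\]
\end{lem}

\begin{proof}
Fix $X$ and $Z$, and let $\Gamma'$ be the part of $\Gamma$ in $Y$. Call an edge \emph{light} if $n_e\le2$. For every passage through a light edge choose a subarc of $\Gamma'$ crossing its band, with the subarcs disjoint as parameter intervals and in the given order. There are at most $6k$ of these light arcs. The rest of $\Gamma'$ consists of at most $6k+4$ arcs or closed curves. Let $x$ be their total length.

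By Lemma~\ref{trans}, the edges with $n_e=1$ have $w_e<w_0$. So the light arcs have total length at least $2\sum_{n_e\le2}w_e-3kw_0$. Also $x\ge3\sum_{n_e\ge3}w_e$. Hence
\begin{equation}\label{excess}
|\Gamma'|\ge|\partial Y|-3kw_0+x/3 .
\end{equation}

We next count the $\Gamma'$ with $x\le x_0$. By Lemma~\ref{diam} and the systole bound, we can choose at most $B^C$ marked points which are $1$-dense in $Y$ and $1$-dense along each end of each band. Slide the endpoints of the light arcs along the ends to marked points. The homotopy class of a light arc is then determined by its band, its direction and its endpoints.

Cut the rest of $\Gamma'$ into pieces of length at most $r_0=\frac1{40}\log g$, and move the cut points to nearby marked points. Two paths of length $\le r_0+2$ with the same endpoints differ by a loop of length $<\frac18\log g$. By the tangle-free property and the systole bound, there are at most $B^2$ homotopy classes of such paths with given endpoints.

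So $\Gamma'$ is determined by a list of $O(k+x_0/r_0)$ items, each taking at most $B^C$ values. For small $\delta$ the number of $\Gamma'$ is thus at most
\[
B^{Ck}B^{Cx_0/r_0}=B^{Ck}e^{40C\delta x_0}\le B^{Ck}e^{x_0/12}.
\]
Together with \eqref{excess}, this gives $\sum_{\Gamma'}e^{-|\Gamma'|/2}\le B^{Ck}e^{-|\partial Y|/2}$.

By Lemma~\ref{trans}, each curve of $\sigma$ is covered at least twice, and there are at most $B^C$ choices for the powers. So the tuples in $\mathcal B(X)$ with the given $Z$ contribute at most $B^{Ck}e^{-|\partial Z|/2}$.

Finally we sum over all $Z$ with $1\le k\le B^2$ and $|\partial Z|\le2B$, using \eqref{MIF}. By \eqref{V1} and \eqref{V3}, $e^{-|\partial Z|/2}V_Z(\x)/V_g\ll(C/g)^k$. The number of types, the volume of $\mathcal M_Y(\x)$ and the integral of $\prod x_i$ are each at most $B^{Ck}$, by \eqref{V1} and \eqref{V2}. The total is $\ll\sum_{k\ge1}(B^C/g)^k$.
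\end{proof}

\subsection{Cutoffs that are smooth along twist flows}
For a simple closed curve $\alpha$, let $\partial_\alpha$ be the Fenchel--Nielsen twist vector field on Teichm\"uller space. By Wolpert \cite{Wol}, its flow preserves the Weil--Petersson volume, and $\partial_\alpha\ell_\gamma$ is the sum of the cosines of the angles at which $\gamma$ crosses $\alpha$.

Consider a point where the systole is at least $1/B$ and $\ell_\alpha\le2D$. We call a function $u$ \emph{tame} at this point if
\[
|\partial_\alpha^ju|\le B^{Cj}\qquad(1\le j\le J).
\]
Fix a smooth $\psi:\R\to[0,1]$ which equals $1$ on $(-\infty,3/2]$, vanishes on $[7/4,\infty)$, and has $|\psi^{(j)}|\le(CJ)^j$ for $j\le J$. It can be obtained by convolving a fixed cutoff with $J$ normalized boxes of width $\asymp1/J$.

Fa\`a di Bruno's formula for a $j$-th derivative has at most $J^j\le B^{6j}$ terms. This and Leibniz's rule give the following.
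\begin{enumerate}
\item[(a)] A product of two tame functions of size at most $B^C$ is tame. If $u$ is tame, then $|\partial_\alpha^je^u|\le B^{Cj}e^u$, and $\phi(u)$ is tame whenever $|\phi^{(j)}(u)|\le B^{Cj}$ for $1\le j\le J$.
\item[(b)] If $Q\ge0$ and $|\partial_\alpha^jQ|\le B^{Cj}(1+Q)$ for $1\le j\le J$, then $\log(1+Q)$, $\psi(Q)$ and $(1-\psi(Q))/Q$ are tame.
\end{enumerate}

\begin{lem}\label{tame}
If $\ell_\beta\le4D$, then $\ell_\beta$ is tame. If $|\Gamma|\le B$ and $\alpha'$ is a transversal of $\Gamma$ with $\ell_{\alpha'}\le2D$, then $\vartheta_{\alpha'}$ is tame.
\end{lem}

\begin{proof}
Two geodesic segments shorter than half the systole cross at most once. So $\alpha$ and $\beta$ have $n\le B^C$ crossings. We may assume $n\ge1$. Follow the successive lifts of $\alpha$ crossed by a lift of $\beta$, and their common perpendiculars. After twisting by $t$, the holonomy of $\beta$ is a product of $n$ matrices
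\[
\begin{pmatrix}e^{(s_j+t)/2}&0\\0&e^{-(s_j+t)/2}\end{pmatrix}
\begin{pmatrix}\cosh(d_j/2)&\sinh(d_j/2)\\\sinh(d_j/2)&\cosh(d_j/2)\end{pmatrix},\qquad d_j>0 .
\]
So $\cosh(\ell_\beta/2)=\sum_{|l|\le n}c_le^{lt/2}$ with all $c_l\ge0$. By (b), $u=\log\cosh(\ell_\beta/2)$ is tame. Since $u\gg B^{-2}$, Cauchy's estimates and (a) show that $\ell_\beta=2\operatorname{arccosh}e^u$ is tame.

Let $\gamma$ be the geodesic crossed by $\alpha'$. Composing the two loops at the crossing, we have
\[
\pm\vartheta_{\alpha'}=\frac{\cosh(\ell_{\alpha'\gamma}/2)-\cosh(\ell_{\alpha'\gamma^{-1}}/2)}{2\sinh(\ell_{\alpha'}/2)\sinh(\ell_\gamma/2)} .
\]
This is a difference of two terms $e^u\ll B^2$ with $u$ tame, and so it is tame.
\end{proof}

We shall need to combine exponentially many cutoffs without losing tameness. Let $\chi_s\in[0,1]$ be uniformly tame functions, of which at most $e^{3D}$ are not identically zero near the given point. Put
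\[
\phi(\chi)=3e^{-3D}(e^{3D\chi}-1),\qquad Q=\sum_s\phi(\chi_s),
\]
and call $Q$ the \emph{soft count} of the $\chi_s$. It vanishes if all $\chi_s=0$, and $Q\ge2$ if some $\chi_s=1$. By (a), $|\partial_\alpha^j\phi(\chi_s)|\le B^{Cj}(\phi(\chi_s)+3e^{-3D})$. Summing over $s$ shows that $Q$ satisfies the hypothesis of (b).

Let $Q_1$ be the soft count of the functions $\psi(B\ell_\beta)$, for all simple closed geodesics $\beta$, together with the functions $\psi(2|\partial\Pi|/\log g)$, for all embedded pairs of pants and one-holed tori $\Pi$. With $t=\log^2g$, put
\[
Q_2=\frac{e^{-t/4}}{\sqrt{4\pi t}}\sum_\gamma\psi(\ell_\gamma/B)\frac{\Lambda_\gamma e^{-\ell_\gamma^2/4t}}{\sinh(\ell_\gamma/2)},\qquad\Psi=\psi(Q_1)\psi(Q_2).
\]

\begin{lem}\label{weight}
The weight $\Psi$ is supported on regular surfaces and is tame there. Moreover $\Prob(\Psi\ne1)\ll B^{-2}$.
\end{lem}

\begin{proof}
If $Q_1\le7/4$, then the systole is at least $1/B$ and $X$ is $\frac14\log g$-tangle-free.

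Assume the systole bound. In the trace formula for the heat kernel at time $t$, the identity term and the terms with $\ell_\gamma\ge B$ add up to $o(1)$. So $Q_2=\sum_je^{-t\lambda_j}+o(1)$. If $Q_2\le7/4$, then $\lambda_1\gg1/t$. Buser's inequality $\lambda_1\le2\mathsf h+10\mathsf h^2$ \cite{Buser82} then shows that the Cheeger constant $\mathsf h$ is at least $1/B$.

Each term of $Q_2$ is $\psi(\ell_\gamma/B)e^{u_\gamma}$ with $u_\gamma$ tame. The $e^{u_\gamma}$ with $\ell_\gamma\ge B$ have sum $o(1)$. So (b) applies to $Q_2$ as well as to $Q_1$, and $\Psi$ is tame.

Suppose that the systole is at least $2/B$, that $X$ is $\frac12\log g$-tangle-free, and that $\lambda_1>3/16$. Then $Q_1=0$, and $Q_2=1+o(1)$ by \eqref{crude}. So $\Psi=1$. These three conditions fail with probability $O(B^{-2})$, the last one by \eqref{gap}.
\end{proof}

Lemma~\ref{weight}, \eqref{gap} and \eqref{NS} give property (i). It remains to prove (ii).

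\subsection{The non-stationary terms}
For a transversal $\alpha$ of $\Gamma$ put $\chi_\alpha=\psi(\ell_\alpha/D)(1-\psi(4\vartheta_\alpha^2))$. This equals $1$ if $\alpha$ is good. On its support, $\ell_\alpha\le2D$ and $|\vartheta_\alpha|\ge1/2$. Let $Q_\Gamma$ be the soft count of the $\chi_\alpha$. Then
\begin{equation}\label{pou}
1=\psi(Q_\Gamma)+\sum_\alpha\theta_{\Gamma,\alpha},\qquad\theta_{\Gamma,\alpha}=\phi(\chi_\alpha)\frac{1-\psi(Q_\Gamma)}{Q_\Gamma}.
\end{equation}
This partition of unity is equivariant under the mapping class group. By Lemma~\ref{tame}, (a) and (b), each $\theta_{\Gamma,\alpha}$ is tame along $\partial_\alpha$.

\begin{lem}\label{nonstat}
If $C_*$ is large enough, then $\E\big[\Psi\sum_{\Gamma}\sum_\alpha\theta_{\Gamma,\alpha}A(\Gamma)\big]\ll e^{-D}$.
\end{lem}

\begin{proof}
Split the pairs $(\Gamma,\alpha)$ into mapping class group orbits. Unfold each orbit to an integral over Teichm\"uller space modulo the stabilizer of the pair. The field $\partial_\alpha$ descends to this quotient and preserves volume.

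Suppose that $\alpha$ crosses $\gamma_1$. Then the other lengths $\ell_{\gamma_i}$ are constant along the flow, and $\partial_\alpha\ell_{\gamma_1}=\vartheta_\alpha$. The integrand is $G\cdot(e^{i\tau_1\ell_{\gamma_1}}+e^{-i\tau_1\ell_{\gamma_1}})$, where
\[
G=\Psi\,\theta_{\Gamma,\alpha}\frac{\ell_{\gamma_1}\wh f_{\tau_1}(\ell_{\gamma_1}/L)}{L\sinh(\ell_{\gamma_1}/2)}\prod_{i\ge2}A_{h^*_{\tau_i}}(\gamma_i).
\]
By \eqref{fder} and tameness, $|\partial_\alpha^jG|\ll(B^C\tau_1^{1/4})^j$ for $0\le j\le J$. On the support of $G$, the function $1/\vartheta_\alpha$ is bounded and tame. Integrating by parts $J$ times replaces $G$ by $(\pm i/\tau_1)^J(\partial_\alpha\circ\vartheta_\alpha^{-1})^JG$, which is
\[
\ll(B^C\tau_1^{-3/4})^J\le e^{-J}
\]
if $C_*$ is large enough.

The new integrand is still supported where $X$ is regular, $|\Gamma|\le B$ and $\ell_\alpha\le2D$. A regular surface carries at most $e^{4D}$ such pairs $(\Gamma,\alpha)$. Folding the integrals back to $\Mg$ gives the bound $O(e^{4D-J})$.
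\end{proof}

\subsection{The diagonal terms}
Call $\Gamma$ \emph{diagonal} if $Y=\emptyset$ and every curve of $\sigma$ is covered at least twice. A diagonal tuple has no transversal, so $\psi(Q_\Gamma)=1$. On the other hand $\psi(Q_\Gamma)=0$ whenever $\Gamma$ has a good transversal. So by Lemma~\ref{trans}, on a regular surface every non-diagonal tuple with $\psi(Q_\Gamma)A(\Gamma)\ne0$ belongs to $\mathcal B(X)$. Combining \eqref{pou} and \eqref{amp} with Lemmas~\ref{stat} and~\ref{nonstat},
\begin{equation}\label{diag}
\E\Big[\Psi\prod_iS_{\tau_i}\Big]=\E[\Psi\mathcal D]+O(B^C/g),\qquad\mathcal D=\sum_{\Gamma\ \rm diagonal}A(\Gamma).
\end{equation}

We first remove the weight. Fix an even $0\le\varphi\in C_c^\infty(\R)$ equal to $1$ on $[-a-1,a+1]$. Define $h$ by $\wh h(u)=\varphi(u/L)/\cosh(u/2)$, and put $\Xi=S(h)\ge0$. For $x\le(a+1)L$ we have
\[
F_h(x)\gg(1+\log^+(1/x))(1+x)e^{-x}.
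\]
Suppose that exactly $j$ entries of a diagonal tuple are powers of a primitive curve of length $x$. If $j=1$, the exponent is at least $2$. So in all cases these entries contribute $O(F_h(x)+F_h(x)^j)$, after summing absolute values over the exponents. Hence $|\mathcal D|\ll(1+\Xi)^4$.

For this $h$ we have $h(i/2)\ll L$, all the $\kappa(h,\dots,h)$ are $O(1)$, and $H(s)=h(\sqrt{s^2-1/4})$ has $\|H\|_M\ll L^C$. Proposition~\ref{mom} therefore gives $\E\,\Xi^8\ll L^8$. By Cauchy--Schwarz and Lemma~\ref{weight},
\[
\E[(1-\Psi)|\mathcal D|]\ll B^{-1}L^4\le B^{-1/2}.
\]

Now compute $\E\mathcal D$ by \eqref{simple}. Up to $O(B^C/g)$, it is given by the formula for $\Pc(h^*_{\tau_1},\dots,h^*_{\tau_m})$, except that the term $-2e^{-u/2}$ is missing from \eqref{k1}. Each cumulant in this formula is multilinear in the $\wh f_{\tau_i}$ and is $O(\prod\|\wh f_{\tau_i}\|_\infty)$. By \eqref{fapp} we may replace every $f_{\tau_i}$ by $f$, with error $O(1/g)$. An integration by parts shows that $\int_0^\infty e^{-u/2}\wh h_\tau(u)du\ll1/\tau$, so the missing term can be restored with error $O(1/B)$. For small $\delta$, \eqref{diag} becomes
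\[
\E\Big[\Psi\prod_iS_{\tau_i}\Big]=\Pc(h_{\tau_1},\dots,h_{\tau_m})+O(B^{-1/2}).
\]
This is (ii), and Theorem~\ref{high} is proved. \qed

\section{The Poisson model: Proof of Proposition \ref{pois}}

Let $\tau,\tau'\ge0$, and put $\rho(s)=(1+L|s|)^{-2}$. Since $\varrho-\frac12$ is integrable, \eqref{k1} gives
\[
\kappa(h_\tau)=\tfrac12f(L\tau)+O(1/L)\ll\rho(\tau)+1/L .
\]
The term $n=1$ of $F_{h_\tau}(x)$ is $O(L^{-1}(1+x)e^{-x/2})$. The other terms add up to $O(L^{-1}(1+\log^+(1/x))(1+x)e^{-x})$. So the cumulants of orders $3$ and $4$ are $O(L^{-3})$, and
\begin{align*}
\kappa(h_\tau,h_{\tau'})&=2\int_0^\infty x\,\wh h_\tau(x)\wh h_{\tau'}(x)dx+O(L^{-2})\\
&=\mathcal K(L(\tau-\tau'))+\mathcal K(L(\tau+\tau'))+O(L^{-2}),
\end{align*}
where $\mathcal K(s)=4\int_0^\infty y\wh f(y)^2\cos(sy)dy$. We have $\mathcal K(0)=\Sig$, and $\mathcal K(s)\ll(1+|s|)^{-2}$ by two integrations by parts. Therefore
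\begin{gather*}
\E_{\rm Pois}W_\tau^2-\Sig\ll\rho(\tau)+L^{-2},\\
\E_{\rm Pois}W_\tau W_{\tau'}\ll\rho(\tau-\tau')+L^{-2}+(\rho(\tau)+L^{-1})(\rho(\tau')+L^{-1}).
\end{gather*}
In the expansion of $\operatorname{Cov}(W_\tau^2,W_{\tau'}^2)$ in cumulants, every term contains $\kappa(h_\tau,h_{\tau'})$ or a cumulant of order at least $3$. Hence
\[
\operatorname{Cov}(W_\tau^2,W_{\tau'}^2)\ll\rho(\tau-\tau')+L^{-2}.
\]
Finally, $\int\rho(\tau-\tau')d\mu(\tau)\ll1/LT$ uniformly in $\tau'$. The first assertion follows by integration. The second follows from Schur's test for the kernel $\rho(\tau-\tau')$ and Cauchy--Schwarz for the other terms. \qed

\section{Concluding the proofs of Theorems \ref{main} and \ref{raw}}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\delta$ so small that Theorem~\ref{high} applies, and that the error in Theorem~\ref{low} with $\tau_0=B^{C_*}$ is at most $B^{-1/2}$. Put $c=\delta/8$. For $L\le g^c$, both $[0,\tau_0]$ and $[\tau_0,\infty)$ then have a Poisson approximation with error $\eta=B^{-1/2}\le L^{-2}\le\Delta$.

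All our statistics are even in $\tau$. Let $\mu$ be the law of $|\tau|$ under $\E_T$, restricted to one of the two intervals. Expand the squares and use (ii), together with $\E\Psi=1+O(\eta)$. Proposition~\ref{pois} gives
\[
\E\Big[\Psi\Big(\int(S_\tau^2-\Sig)d\mu\Big)^2\Big]\ll\Delta,\qquad
\E\Big[\Psi\Big(\int S_\tau\phi\,d\mu\Big)^2\Big]\ll\Delta\|\phi\|_{L^2(\mu)}^2 .
\]
Outside the exceptional event in (i), we have $\Psi=1$. There, replacing $S_\tau$ by $N^\circ_\tau$ changes the first integral by $O(\eta(1+\int S_\tau^2d\mu))$ and the second by $O(\eta\|\phi\|_{L^2(\mu)})$.

Apply Chebyshev's inequality and add the contributions of the two intervals. For $0<\epsilon\le1$ and any deterministic even $\phi$, we get
\begin{align}
\Prob\big(|\E_T[(N^\circ_\tau)^2]-\Sig|>\epsilon\big)&\ll\Delta/\epsilon^2,\label{e1}\\
\Prob\big(|\E_T[N^\circ_\tau\phi]|>\epsilon\,\E_T[\phi^2]^{1/2}\big)&\ll\Delta/\epsilon^2.\label{e2}
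\end{align}
Here we may assume that $\epsilon$ exceeds a large multiple of $\eta$, since otherwise the bounds are trivial. As $\Vc^\circ_{T,L}=\E_T[(N^\circ_\tau)^2]-\E_T[N^\circ_\tau]^2$, the theorem follows from \eqref{e1}, and from \eqref{e2} with $\phi=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For fixed $X$ and $L$, the trace formula expresses $\widetilde N_{L,\tau}$ as a finite trigonometric sum in $\tau$, while $z_L(\tau)\to0$ as $|\tau|\to\infty$. By the Riemann--Lebesgue lemma, $\Vc_{T,L}$ and $\Vc^\circ_{T,L}$ converge to a common limit as $T\to\infty$. Now apply Fatou's lemma to Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{raw}]
We have
\[
\Vc_{T,L}=\Vc^\circ_{T,L}+v_{T,L}+2\E_T\big[N^\circ_\tau(z_L-\E_Tz_L)\big].
\]
By Theorem~\ref{main} and \eqref{e2},
\[
\Vc_{T,L}=\Sig+v_{T,L}+o(1+v_{T,L})
\]
in probability. This proves the criterion.

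Next, $z_L(\tau)=2\int\wh f(y)\cosh(Ly/2)\cos(L\tau y)dy$. By Plancherel's theorem,
\[
v_{T,L}\ll\frac1T\int z_L^2\,d\tau\ll\frac{e^{aL}}{LT},
\]
which tends to zero if $T\ge e^{aL}$.

Under the hypotheses of the converse, the positive measure $\wh f(y)\cosh(Ly/2)dy$ has mass $e^{(a/2+o(1))L}$ and concentrates at $\pm a$. So $z_L(\tau)=z_L(0)(\cos(aL\tau)+o(1))$, uniformly for $|\tau|\le2\pi/aL$. As $LT\to\infty$, the density $\omega(\tau/T)/T$ is $\gg1/T$ on this interval. Hence
\[
v_{T,L}\gg\frac{z_L(0)^2}{LT}\ge e^{(a-a'+o(1))L}\to\infty .\qedhere
\]
\end{proof}

\end{document}
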